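# The Characteristic Exponents of Falling Balls with Unordered Masses

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider $n$ point masses that fall on a vertical half line and collide elastically with one another and with the floor. Simányi proved that all relevant Lyapunov exponents are nonzero when $m_1>m_2\ge\dots\ge m_n$. We show that the masses need not be ordered: for every $n\ge3$ the same conclusion holds on a nonempty open set of masses with $m_n>m_{n-1}$. An example is $(n-1,n-2,\dots,2,1,1+\epsilon)$ with small $\epsilon>0$. We also extend Simányi's theorem to all nonincreasing masses that are not all equal, in the form of an exact count of the zero exponents.

## 1. Introduction

Wojtkowski's falling ball model [W(1990)-I] consists of $n\ge2$ point masses $m_1,\dots,m_n>0$ at heights $0\le q_1\le\dots\le q_n$. They move with acceleration $-1$, and all their collisions, including those with the floor $q=0$, are elastic. Put
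$$v_i=\dot q_i,\qquad h_i=m_i\left(q_i+\tfrac12v_i^2\right),\qquad \gamma_i=\frac{m_i-m_{i+1}}{m_i+m_{i+1}}.$$
On the surface $\mathbf M=\{\sum h_i=1\}$ we obtain a flow $\{\psi^t\}$ that preserves the finite Liouville measure $\mu$. The flow direction always carries a zero exponent. We call the flow *completely hyperbolic* if, almost everywhere, no other exponent vanishes.

Wojtkowski conjectured complete hyperbolicity for $m_1\ge\dots\ge m_n$, $m_1\ne m_n$. For such masses he obtained nonzero exponents on a set of positive measure, provided that the sizes of the groups of equal masses have greatest common divisor one. The result closest to ours is the following.

**Simányi's Theorem** [Sim(1996)]. *The flow is completely hyperbolic if $m_1>m_2\ge\dots\ge m_n$.*

Wojtkowski later treated other systems with a linear potential and elastic constraints [W(1998)]. More recent work concerns ergodicity for strictly decreasing masses [H(2020)], [Sim(2022)], and the main theorem of [Sim(2024)] asserts ergodicity for almost every such choice. To our knowledge, all previous theorems on complete hyperbolicity of this model assume nonincreasing masses. Wojtkowski's cone field is invariant only under that assumption, and for $n=2$, $m_1<m_2$ he found a linearly stable periodic orbit.

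Our main result shows that for $n\ge3$ complete hyperbolicity extends beyond the ordered masses.

**Theorem 1.** *Let $n\ge3$. For almost every vector $m^0$ with*
$$m_1^0>m_2^0>\dots>m_{n-1}^0=m_n^0,\tag{1.1}$$
*and also for $m^0=(n-1,n-2,\dots,2,1,1)$, there is a neighborhood $U$ of $m^0$ in $\mathbb R^n$ such that the flow is completely hyperbolic for every $m\in U$, including those with $m_n>m_{n-1}$.*

We prove this for each $m^0$ that satisfies (1.1) and the following condition.

**Condition 1.2.** *There is a non-archimedean absolute value $|\cdot|_2$ on $\mathbb R$ such that*
$$|2|_2=\tfrac12,\qquad |\gamma_i|_2\le1\quad(i\le n-3),\qquad |1+\gamma_{n-2}|_2\le\tfrac14 .$$

A non-archimedean absolute value extends to every larger field, so it suffices to construct $|\cdot|_2$ on $\mathbb Q(\gamma_1,\dots,\gamma_{n-2})$. If these numbers are algebraically independent, as they are almost surely, take the 2-adic Gauss norm in the variables $\gamma_1,\dots,\gamma_{n-3},(1+\gamma_{n-2})/4$. For $(n-1,\dots,2,1,1)$ the usual 2-adic value works, since the $\gamma_i$ have odd denominators and $1+\gamma_{n-2}=4/3$.

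Our second result covers the whole range of Wojtkowski's conjecture.

**Theorem 2.** *Let $m_1=\dots=m_k>m_{k+1}\ge\dots\ge m_n$, where $1\le k<n$, and put*
$$\kappa(x)=\#\Big\{i\le k\ \Big|\ h_i(x)<m_1\inf_{t\in\mathbb R}q_{k+1}(\psi^tx)\Big\}.$$
*For almost every $x$, exactly $1+2\kappa(x)$ exponents of the flow vanish, and $\kappa(x)\le k-1$. In particular:*

*(a) at least $n-k$ exponents are positive almost everywhere;*

*(b) only one exponent vanishes at almost every point of the nonempty open set $\{h_i>m_1q_{k+1}\text{ for all }i\le k\}$;*

*(c) for $n=3$, all nonincreasing masses with $m_1\ne m_3$ give a completely hyperbolic flow.*

The case $k=1$ is Simányi's theorem, and (b) removes Wojtkowski's divisibility hypothesis.

**Remarks.**

1. We do not prove that $\kappa=0$ almost everywhere when $k\ge2$ and $n\ge4$, so that case of the conjecture is not settled here. Section 4 reduces it to the ergodicity of smaller systems.

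2. The neighborhood in Theorem 1 comes from a compactness argument, and we have no estimate of its size.

When $m_n>m_{n-1}$, Wojtkowski's quadratic form decreases at the collisions of the two top balls. We show that the other collisions make up for this loss, uniformly along all orbits. If they did not, a limiting orbit would exist on which the lowest $n-2$ balls are kicked out of rest and later return to rest exactly. Condition 1.2 forbids this.

## 2. Prerequisites

The masses in this section are arbitrary.

*Collisions*

A collision has *type* $i\ge1$ if it involves the balls $i$ and $i+1$, and type $0$ if it involves the floor. Type $n-1$ is called *top*. A collision of type $i$ replaces $v$ by $R_iv$. Here $R_0$ changes the sign of $v_1$, while for $i\ge1$
$$v_i^+=\gamma_iv_i^-+(1-\gamma_i)v_{i+1}^-,\qquad v_{i+1}^+=(1+\gamma_i)v_i^--\gamma_iv_{i+1}^-.\tag{2.1}$$
Each $R_i$ is an orthogonal reflection for the form $\sum m_jv_j^2$. With $v_0=0$, the *relative speed* and the *impulse* of the collision are
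$$\rho=v_i^--v_{i+1}^-,\qquad I=m_{i+1}(v_{i+1}^+-v_{i+1}^-).$$
Thus $I=2m_1\rho$ for $i=0$, and $I=2m_im_{i+1}\rho/(m_i+m_{i+1})$ otherwise.

An orbit is *regular* if it is defined for all times and its collisions occur one at a time, have $\rho>0$, and do not accumulate. Almost every orbit is regular. Indeed, multiple and grazing collisions affect only a countable union of proper submanifolds. Accumulation is excluded almost everywhere by Poincaré recurrence for the collision map, which preserves a finite measure $\mu_0$.

The momentum balance of the balls $i+1,\dots,n$ reads
$$\sum_{\text{type }i\text{ in }(s,t)}I=\sum_{j>i}m_j\big(v_j(t)-v_j(s)+t-s\big).\tag{2.2}$$
Since velocities are bounded, every type occurs in every sufficiently long interval, and the total impulse in an interval of given length is bounded.

*The linearized flow*

We use the coordinates $(\delta h,\delta v)$ and the form $Q=\langle\delta h,\delta v\rangle$ of [W(1990)-I]. The following formulas are from Section 4 of that paper. Their derivation does not use the order of the masses.

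Tangent vectors are constant between collisions. At a collision of type $i\ge1$, put $a=\delta v_i^--\delta v_{i+1}^-$. Then
$$\delta v^+=R_i\delta v^-,\qquad \delta h^+=R_i^*(\delta h^-+\gamma_iIa\,\mathbf n_i),\qquad \Delta Q=\gamma_iIa^2,\tag{2.3}$$
where $\mathbf n_i$ has the entries $1,-1$ in the places $i,i+1$ and zeros elsewhere. At a floor collision only $\delta v_1$ changes, and
$$a:=\delta v_1^+-\delta v_1^-=4\delta h_1/I,\qquad \Delta Q=\tfrac14Ia^2.\tag{2.4}$$

Let $\mathcal T$ be the space $\{\sum\delta h_i=0\}$ modulo the flow direction $(0;1,\dots,1)$. The derivative $d\psi^t$, the form $Q$ and the numbers $a$ descend to $\mathcal T$. The $2n-2$ exponents on $\mathcal T$ are the *relevant* ones. The derivative at a collision and its inverse have norm $O(1+1/I)$, whose logarithm is $\mu_0$-integrable. Hence the two-sided theorem of Oseledets [O(1968)] applies to $d\psi^1$.

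*Two known tools*

The first is a version of the criteria of Wojtkowski [W(1985)] and Markarian [Ma(1988)].

**Lemma 2.5.** *Let $P_x$ be a measurable family of quadratic forms on $\mathcal T$ with $P\circ d\psi^1\ge P$. Let $A$ be the set of points at which no $w\ne0$ makes $P(d\psi^lw)$, $l=0,1,2,\dots$, constant. Then the relevant exponents are nonzero almost everywhere on $A$.*

**Proof.** The kernels of the nonnegative forms $P\circ d\psi^N-P$ decrease with $N$. So $A$ is a countable union of sets $Y$ on which, for fixed $N$ and $C$,
$$|P(w)|\le C\|w\|^2,\qquad P(d\psi^Nw)-P(w)\ge\|w\|^2/C .$$
Almost every $x\in Y$ returns to $Y$ with positive frequency in both directions of time. For $w\neq0$, the sequence $p(l)=P(d\psi^lw)$ is nondecreasing and not identically zero. At the return times, $p(l+N)-p(l)\ge|p(l)|/C^2$.

If $p$ takes a positive value, it therefore grows exponentially as $l\to\infty$. If it takes a negative value, $|p|$ grows exponentially as $l\to-\infty$. Along the return times the same is true of $\|d\psi^lw\|$. So $w$ does not belong to the Oseledets space of exponent zero. $\square$

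The second tool is the key argument of [Sim(1996)]. We repeat it to show that it is valid for all masses.

**Lemma 2.6.** *For almost every $x$, a vector with $\sum\delta h_i=0$ and $\delta v(t)=0$ for all $t\ge0$ is zero.*

**Proof.** By (2.3) and (2.4), $\delta h$ is transformed by $R_i^*$ at collisions of type $i\ge1$, and $\delta h_1=0$ at floor collisions. Hence $\sum\delta h_i^2/m_i$ and $\langle\delta h,v\rangle$ are constant in time. The second quantity is the slope of the bounded continuous function $\langle\delta h,q\rangle$, so it is zero.

The space of these $\delta h$ is determined by a finite initial part of the sequence of collision types, and so belongs to a fixed countable family. If the space is nonzero, $v(0)$ lies in a fixed countable union of hyperplanes. $\square$

## 3. The Cost of the Top Collisions

### (Proof of Theorem 1)

Fix $m^0$ satisfying (1.1) and Condition 1.2.

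**Definition 3.1.** A *variation* along a regular orbit is a function $\xi(t)\in\mathbb R^n$ that is constant between collisions and obeys two rules.

- At a collision of type $i\ge1$ we have $\xi^+=R_i\xi^-$. We put $a=\xi_i^--\xi_{i+1}^-$.
- At a floor collision only $\xi_1$ may change. We put $a=\xi_1^+-\xi_1^-$.

The *cost* of a collision is $Ia^2$. Let $B_l$ be the total cost of the top collisions in $[l,l+1)$, and $G_l$ the total cost of the other collisions there.

**Main Lemma 3.2.** *There are an integer $N\ge1$ and a neighborhood of $m^0$ such that, for masses in this neighborhood, every variation along every regular orbit satisfies*
$$B_0\le N\sum_{|l|\le N}G_l+\frac16\sum_{|l|\le N}2^{-|l|}B_l .$$

**Proof of Theorem 1 from the Main Lemma.** The $\delta v$ part of a tangent vector is a variation, so $G_l$ and $B_l$ are quadratic forms on $\mathcal T$. Each difference $G_l-G_0$ or $B_l-B_0$ telescopes: it equals $\Phi\circ d\psi^1-\Phi$ for some measurable quadratic form $\Phi$. Since $\frac16\sum2^{-|l|}\le\frac12$, the Main Lemma gives a form $\Phi$ with
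$$B_0\le KG_0+\Phi\circ d\psi^1-\Phi,\qquad K=2N(2N+1).$$

By (1.1), (2.3) and (2.4), there is $c>0$ such that, for all masses near $m^0$,
$$Q\circ d\psi^1-Q\ge cG_0-|\gamma_{n-1}|B_0 .$$
Put $\lambda=c/(2K)$ and $P=Q+\lambda\Phi$. Shrink the neighborhood so that $|\gamma_{n-1}|\le\lambda/2$. Then
$$P\circ d\psi^1-P\ge\tfrac c2G_0+\tfrac\lambda2B_0 .$$

If $P$ is constant on the forward images of a vector, then $a=0$ at all future collisions. Thus $\delta v$ is constant in time. Its components are equal, because every type occurs. After subtracting a multiple of the flow direction we have $\delta v\equiv0$. Lemmas 2.6 and 2.5 complete the proof. $\square$

The rest of this section proves the Main Lemma. Constants $C$ are uniform for masses near $m^0$. They may depend on the bounded time interval under consideration and on the polynomial $g$ below.

*Almost conserved quantities*

The following sums over ordered pairs are modeled on Bony's interaction functional in kinetic theory [B(1987)]. Let $\theta\in\mathbb R$, and let $g(t,q,v)$ be a polynomial of degree at most two in $v$. Put
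$$e_r=\sum_{i\le r}h_i,\qquad X_r(\theta)=\sum_{i\le r}h_i(\xi_i-\theta)^2,\qquad W_j=m_jX_j(\xi_j),$$
$$F_r[g]=\sum_{j\le r}g(t,q_j,v_j)\,W_j .$$
We abbreviate
$$D_r=F_r[1],\qquad D=D_n,\qquad V=F_n[q+\tfrac12v^2]=\sum_{i<j}h_ih_j(\xi_i-\xi_j)^2 .$$
The $W_j$ are nonnegative and constant between collisions. In particular, $\frac d{dt}F_r[v]=-D_r$ between collisions.

**Lemma 3.3.** *Collisions of type $i>r$ change neither $X_r(\theta)$ nor $F_r[g]$. At a collision of type $i<r$,*
$$|\Delta X_r(\theta)|\le CI|a|\big(|a|+\sqrt{X_r(\theta)}\big),\qquad |\Delta F_r[g]|\le CI|a|\big(|a|+\sqrt D\big),$$
*with the right sides evaluated before the collision. For $V$ and $i\ge1$, the bound holds with an additional factor $|\gamma_i|$.*

**Proof.** At a floor collision, $h_1=I^2/(8m_1)$ is unchanged, and $X_r(\theta)$ changes by $h_1a\,(a+2(\xi_1^--\theta))$. This gives both bounds, since $W_1=0$.

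Now let $i\ge1$ and $\eta_j=\xi_j-\theta$. A bar denotes the mass-weighted mean over the colliding pair, and $\sum'$ denotes summation over this pair. The collision preserves $\bar v$ and $\bar\eta$, and reverses the two differences $\rho$ and $a$. Expanding in these variables gives
$$\Delta{\sum}'m_j\eta_j^2=0,\qquad \Delta{\sum}'m_jv_j\eta_j^2=\gamma_iIa^2,\qquad \Delta{\sum}'m_jv_j^2\eta_j^2=2\gamma_iIa(\bar va+\rho\bar\eta).\tag{3.4}$$
Since $\rho^2\le C\max(h_i,h_{i+1})$, we have $\rho|\bar\eta|\le C\big(|a|+(\sum'h_j\eta_j^2)^{1/2}\big)$. The two balls have the same height, so the bound for $X_r(\theta)$ follows, even with the factor $|\gamma_i|$.

In $F_r[g]$, three kinds of terms change.

- The terms joining the pair to a ball $l>i+1$ are handled by the estimate just proved, with $\theta=\xi_l$.
- For the terms joining the pair to a ball $l<i$, use (3.4) with $\theta=\xi_l$, together with $h_l|\bar\eta|\le C\sqrt D$. This also gives the factor $|\gamma_i|$.
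- The term of the pair itself changes by $m_{i+1}a^2\Delta\big(h_i\,g(t,q_{i+1},v_{i+1})\big)=O(Ia^2)$.

For $V$, the last change equals $a^2I\bar v\,(h_i^+-h_{i+1}^-)=O(|\gamma_i|Ia^2)$. $\square$

**Lemma 3.5.** *There is $T_0$ such that, on each interval of length $T_0$, $\sup D$ is at most $C$ times the total cost of the collisions in that interval.*

**Proof.** Let $v_*$ bound all speeds, and take $T_0=2v_*+1$. Write $S=\sup D$, and let $L$ be the total cost. By Lemma 3.3, (2.2) and the Cauchy–Schwarz inequality, the absolute jumps of $D$ and of $F_n[v]$ add up to at most $\omega=C(L+\sqrt{LS})$. Since $|F_n[v]|\le v_*S$,
$$T_0(S-\omega)\le\int D\,dt\le2v_*S+\omega .$$
Thus $S\le(T_0+1)\omega$, which gives $S\le CL$. $\square$

The triangle inequality also gives, at all times,
$$e_{n-1}(\xi_{n-1}-\xi_n)^2\le CD.\tag{3.6}$$
At a top collision, $e_{n-1}^-+e_{n-1}^+\ge1-C|\gamma_{n-1}|\ge\frac12$. So at such a collision
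$$a^2\le C(D^-+D^+).\tag{3.7}$$

*A sequence of counterexamples*

Suppose that the Main Lemma is false. Then there are masses $m^\nu\to m^0$, regular orbits and variations such that, after normalization,
$$B_0^\nu=1,\qquad G_l^\nu\le1/\nu,\qquad B_l^\nu\le6\cdot2^{|l|}\qquad(|l|\le\nu).\tag{3.8}$$
We usually omit $\nu$, and write $f\approx f'$ if $f-f'\to0$ as $\nu\to\infty$. All estimates concern bounded time intervals. By Lemma 3.5, $D$ is bounded. By (3.7), so is $a$ at top collisions.

Pass to the subsequence provided by the Appendix. The orbits converge to a *limit motion* with a discrete set of *jump times*. Between these times each ball either falls freely or *rests* on the floor. Each jump is produced by finitely many *principal* collisions, whose types do not depend on $\nu$ and whose impulses have positive limits. We may assume that the bounded quantities evaluated below at principal collisions converge.

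It is convenient to describe a ball by its parabola:
$$z_j=(\tau_j,b_j)=(v_j+t,\ 2q_j-2tv_j-t^2).\tag{3.9}$$
These coordinates are constant in free fall, and
$$2q_j=b_j+2\tau_jt-t^2,\qquad 2h_j=m_j(b_j+\tau_j^2).$$

Between its own principal collisions a ball keeps its energy up to $o(1)$. It also keeps $z_j$ up to $o(1)$, unless it rests in the limit motion. Ball $n$ never rests, because the total energy is $1$. So it has principal collisions at arbitrarily late times. By (2.2), the non-principal top collisions have total impulse $o(1)$.

Lemma 3.3, (3.8) and the Cauchy–Schwarz inequality now give three rules.

**(C1)** Let $r\le n-1$. On an interval without collisions of type $r$, the absolute jumps of $F_r[g]$ add up to $o(1)$. If $X_r(\theta^\nu)\approx0$ at one moment of the interval, this holds throughout it.

**(C2)** On an interval without principal top collisions, the absolute jumps of $F_n[g]$ add up to $o(1)$.

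**(C3)** Along a subsequence, $V$ converges locally uniformly to a constant $V_\infty$.

For the second part of (C1), note that $S=\sup X_r(\theta^\nu)$ satisfies $S\le o(1)+o(1)\sqrt S$. Rule (C3) uses $\gamma_{n-1}^\nu\to0$.

We need one more consequence.

**(C4)** If ball $j$ rests at a time $t$ that is not a jump time, then $W_j(t)\approx0$.

Indeed, let $1,\dots,r$ be all the resting balls. Near $t$ there are no collisions of type $r$, and $F_r[v]\approx0$. By (C1), $D_r$ is constant up to $o(1)$ there and its integral is $o(1)$.

*Events that miss the top ball*

An *event* of the limit motion is the set of all balls at a given height at a given time, provided that one of them has a velocity jump then. The incoming velocities in an event are nonincreasing in the index, and the outgoing ones are nondecreasing.

Near the time of an event its balls do not collide with the others. So the event conserves energy, and if it is above the floor it also conserves momentum. Consequently, the incoming velocities in an event above the floor are not all equal. In an event on the floor, the last ball has a strictly negative incoming velocity.

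**Lemma 3.10.** *Let $E$ be an event at time $s$ with $n\notin E$. There are numbers $\theta_E=\theta_E^\nu$ such that*
$$\sum_{j\in E}h_j(\xi_j-\theta_E)^2\approx0$$
*at all times sufficiently close to $s$.*

**Proof.** Fix $s^-<s<s^+$ close to $s$.

Suppose first that $E$ is above the floor. The energies of its balls are then bounded below, so the differences $\xi_i-\xi_j$ within $E$ are bounded. Consider
$$\mathcal K=\sum_{i<j,\ i,j\in E}m_im_j(v_j-v_i)(\xi_i-\xi_j)^2 .$$
It is constant between collisions, and by (3.4) its jumps are $O(Ia^2)$. No top collision is involved, so $\mathcal K(s^-)\approx\mathcal K(s^+)$.

Up to $o(1)$, every term of $\mathcal K$ is nonpositive at $s^-$ and nonnegative at $s^+$. Hence $\xi_i(s^-)\approx\xi_j(s^-)$ whenever $i$ and $j$ have different incoming velocities. These velocities are not all equal, so all the $\xi_j(s^-)$, $j\in E$, are within $o(1)$ of one number $\theta_E$. Finally, $\sum_Em_j(\xi_j-\theta_E)^2$ is constant on $[s^-,s^+]$.

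Suppose next that $E=\{1,\dots,r\}$ is on the floor. By (C1),
$$F_r[v](s^+)\le F_r[v](s^-)+o(1).$$
The limiting velocities in $E$ are nonnegative at $s^+$ and nonpositive at $s^-$, and that of ball $r$ at $s^-$ is negative. So $W_r(s^-)\approx0$. Take $\theta_E=\xi_r(s^-)$ and apply the second part of (C1). $\square$

Call the set of balls sharing a positive height at a non-jump time a *cluster*. A cluster falls freely and is isolated until its next event. During that time $\sum m_j(\xi_j-\theta)^2$, summed over the cluster, is conserved. Applying Lemma 3.10 to the successive events of one ball, backwards in time, we obtain the following.

**Corollary 3.11.** *Let $t_1$ be a non-jump time, and let $E\ni j$ be an event at time $s>t_1$. Suppose that ball $j$ does not rest in $[t_1,s)$, and that no event in $(t_1,s]$ contains both $j$ and $n$. Then $\xi_j(t_1)\approx\theta_E$.*

For a fixed parabola $z_*$ put
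$$Z_r(z_*)=\sum_{j\le r}W_j|z_j-z_*|^2 .$$
This has the form $F_r[g]$ and is constant between collisions. We call a moment *clean* if $Z_n(z_*)\approx0$ for $z_*=\lim z_n$. By (C2), cleanness persists until the next principal top collision.

**Lemma 3.12.** *There is a clean moment.*

**Proof.** Among all events containing $n$, choose one, $E_0$, with the largest number of balls. Let $t_1$ be slightly later than $E_0$. At time $t_1$ let $\{p+1,\dots,n\}$ be the cluster of ball $n$, and let $1,\dots,r$ be the resting balls, so that $0\le r\le p$. It suffices to prove $W_j(t_1)\approx0$ for $j\le p$. For $j\le r$ this is (C4).

Let $\max(r,1)\le i<p$. Let $E$ be the first event after $t_1$ that contains both $i$ and $i+1$, and let $s$ be its time. It exists, since otherwise the momentum of the balls $i+1,\dots,n$ would decrease without bound. Before time $s$, ball $i+1$ stays above the floor, and $e_i$ is constant in the limit motion. In particular, if $i>r$, ball $i$ does not rest before $s$.

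We claim that no event in $(t_1,s]$ contains $n$ together with $i$ or $i+1$. If $i+1\notin E_0$, such an event would be larger than $E_0$. If $i+1\in E_0$, the balls $i+1,\dots,n$ leave a common point with nondecreasing velocities, and $v_p<v_{p+1}$. Their clusters move apart, so they fall freely until time $s$. At that time $q_{i+1}\le q_p<q_n$. This proves the claim.

Corollary 3.11 now gives $\xi_i(t_1)\approx\xi_{i+1}(t_1)$ for $r<i<p$. For $i=r\ge1$, the event $E$ is on the floor and contains $1,\dots,r$. In this case Lemma 3.10, Corollary 3.11 and (C1) give $X_r(\xi_{r+1}(t_1))\approx0$ at time $t_1$. These relations imply $W_j(t_1)\approx0$ for $r<j\le p$. $\square$

*The lower balls return to rest*

We record a simple observation. Let $c$ be a principal top collision after which $\lim h_{n-1}>0$, and let $d$ be the next principal collision of ball $n-1$. Between $c$ and $d$ the two top balls keep their parabolas up to $o(1)$, so $v_n-v_{n-1}$ stays positive. Therefore
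$$d\text{ has type }n-2,\text{ and no top collision occurs between }c\text{ and }d.\tag{3.13}$$

**Lemma 3.14.** *There are two consecutive principal top collisions $c,c'$ such that $e_{n-2}\approx0$ at both of them, and $\lim h_{n-1}>0$ just after $c$.*

The proof uses the following fact.

**Sublemma 3.15.** *Let $z_*$ be a parabola of positive energy. If $Z_{n-1}(z_*)\approx0$ and $W_{n-1}\approx0$ just before a principal collision, then $D_{n-1}\approx0$ there.*

**Proof.** Let $j\le n-1$. If $h_j\to0$, then $z_j$ stays away from $z_*$, so $W_j\approx0$. Otherwise $X_{n-1}(\xi_{n-1})\approx0$ gives $\xi_j\approx\xi_{n-1}$, and again $W_j\approx0$. $\square$

**Proof of Lemma 3.14.** *Case 1: $V_\infty>0$.* By Lemma 3.12 there is a principal top collision $c$ such that the moment just before it is clean. Let $z_*=\lim z_n$ at that moment.

Cleanness gives $V\approx(h_n/m_n)D$, so $z_*$ has positive energy. It also gives $W_{n-1}\approx0$, because $v_{n-1}-v_n$ has a positive limit. By the sublemma, $D_{n-1}\approx0$. It follows that $V\approx h_ne_{n-1}a(c)^2$, and hence $\lim a(c)\ne0$.

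Up to $o(1)$, the collision $c$ exchanges the parabolas and the $\xi$ values of the two top balls. Just after $c$ we therefore have
$$z_{n-1}\approx z_*,\qquad D_{n-2}\approx0,\qquad W_{n-1}\approx m_{n-1}e_{n-2}\,a(c)^2 .\tag{3.16}$$
In particular $Z_{n-1}(z_*)\approx0$.

By (3.13) and (C1), this still holds just before the collision $d$. There $z_{n-1}\approx z_*$, while $v_{n-2}-v_{n-1}$ has a positive limit. So $W_{n-2}\approx0$. Moreover $a(d)\approx0$, since the cost of $d$ tends to zero and its impulse does not. Thus
$$W_{n-1}=m_{n-1}X_{n-2}(\xi_{n-1})\approx0 .$$
The sublemma gives $D_{n-1}\approx0$ just before $d$. By (C1), the same holds just after $c$.

Comparison with (3.16) shows that $e_{n-2}\approx0$ at $c$. Also, the moment just after $c$ is clean. So the argument applies to the next principal top collision $c'$ as well.

*Case 2: $V_\infty=0$.* At every non-jump time $D\approx0$. Indeed, $h_jW_j\le m_jV$ handles the balls that do not rest, and (C4) handles the others.

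Call a principal top collision *effective* if $\lim a\ne0$. There is one, because $B_0=1$. Let $c$ and $c'$ be the first and the last effective collisions belonging to its jump time. By (C2) and Lemma 3.3, $D\approx0$ just before $c$ and just after $c'$. By (3.6), $e_{n-1}\approx0$ at these two moments.

Hence $h_{n-1}\approx1$ just after $c$, which shows that $c'\ne c$. Furthermore, $v_n\approx0$ both just after $c$ and just before $c'$. These moments are $o(1)$ apart, and every principal top collision increases $v_n$ by an amount with a positive limit. So there is no such collision between $c$ and $c'$. $\square$

*Finishing the proof of Main Lemma 3.2*

We show that Lemma 3.14 contradicts Condition 1.2. The device of applying a 2-adic absolute value to real coordinates is borrowed from Monsky [Mo(1970)].

From now on we work with the limit motion of the balls $1,\dots,n-1$ between $c$ and $c'$. Its masses are those of $m^0$. It consists of finitely many principal collisions, separated by intervals of free fall or rest, possibly of length zero.

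Let $d$ be as in (3.13). Just before $d$ we have $e_{n-2}=0$, so ball $n-1$ is on the floor. Use a time shift and the similarity $(q,v,t)\mapsto(\sigma^2q,\sigma v,\sigma t)$ to make $d$ occur at $t=0$ with $v_{n-1}^-=-1$. Then, just before $d$,
$$z_1=\dots=z_{n-2}=(0,0),\qquad z_{n-1}=(-1,0).$$

After $d$ we have $e_{n-2}>0$. Let $d'$ be the first later collision after which $e_{n-2}=0$, and let $T\ge0$ be its time. It precedes $c'$ and has type $n-2$.

We claim that, up to and including $d'$, each ball satisfies the following bounds except during its intervals of rest:
$$|\tau_j|_2\le\tfrac12\quad(j\le n-2),\qquad |\tau_{n-1}+1|_2\le\tfrac14,\qquad |b_j|_2\le\tfrac1{16}\quad(j\le n-1).\tag{3.17}$$

First observe that if a ball $j\le n-2$ satisfies (3.17) and is on the floor at time $t$, then
$$|t|_2\le\tfrac14.\tag{3.18}$$
Indeed, $t^2=2\tau_jt+b_j$. If $|t|_2>\frac14$, both terms on the right would have smaller absolute value than $t^2$.

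The bounds (3.17) hold initially and are unaffected by free fall. There are four other steps to check.

1. At a collision of type $1\le i\le n-3$ the two heights agree, so both $\tau$ and $b$ are transformed by $R_i$. Its entries have absolute value at most $1$.

2. At a collision of type $n-2$ the same reasoning applies to $b$. With $\gamma=\gamma_{n-2}$,
$$\tau_{n-2}^+=\gamma\tau_{n-2}+(1-\gamma)\tau_{n-1},\qquad \tau_{n-1}^+=\tau_{n-1}+(1+\gamma)(\tau_{n-2}-\tau_{n-1}).$$
The bounds persist because $|1+\gamma|_2\le\frac14$ and $|1-\gamma|_2=\frac12$.

3. At a floor collision at time $t$ we have $\tau_1^+=2t-\tau_1$ and $b_1^+=t^2-2t\tau_1^+$. Now use (3.18).

4. An interval of rest can end only at a time $t$ when the lowest moving ball reaches the floor. Since $e_{n-2}>0$, that ball has index at most $n-2$, so (3.18) holds. The resting balls then have $z=(t,-t^2)$, which satisfies (3.17).

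This proves the claim.

Just after $d'$, ball $n-2$ is on the floor, so $|T|_2\le\frac14$. Ball $n-1$ is on the floor too. It has recovered all its energy and moves upwards, so $\tau_{n-1}=T+1$. By (3.17), $|T+2|_2\le\frac14$. Together these give $|2|_2\le\frac14$, a contradiction.

The Main Lemma, and with it Theorem 1, is proved. $\square$

**Remark.** Returns to rest do occur for some masses. Let $m_1=3m_2$, and let ball 2 land with speed $1$ on the resting ball 1. Both leave the floor with speed $\frac12$. When they come back, a floor collision followed by a collision of the two balls stops ball 1 exactly.

## 4. Several Heaviest Balls

### (Proof of Theorem 2)

Following Wojtkowski, we let equal masses pass through each other, and call the resulting objects *particles*. Those of mass $m_1$ are *heavy*, and the others are *light*.

Join two particles by an edge if they have different masses and collide at some time. By Poincaré recurrence, almost surely they then collide at arbitrarily late times. Every light particle must be hit from below by a heavier one. So each component of the graph contains a heavy particle. A component without light particles is a single heavy particle, which we call *idle*.

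**Lemma 4.1.** *The relevant exponents are nonzero at almost every point whose graph is connected.*

**Proof.** All $\gamma_i$ are nonnegative, so Lemma 2.5 applies with $P=Q$. Suppose that $Q$ is constant on the forward images of a vector. By (2.3) and (2.4), each particle keeps its own value of $\delta v$, and particles joined by an edge have the same value. Thus $\delta v\equiv0$ modulo the flow direction, and Lemma 2.6 applies. $\square$

**Lemma 4.2.** *Almost surely, only one component contains light particles, and the number of idle particles is $\kappa(x)$.*

**Proof.** The statements are invariant under the similarity $(q,v,t)\mapsto(\sigma^2q,\sigma v,\sigma t)$. We may therefore use Lebesgue measure on the union of all energy surfaces.

Fix a partition of the particles into sets $\mathcal A$ and $\mathcal B$, each containing a heavy particle. If no edge joins them, they move as two independent falling ball systems, with states $x_{\mathcal A}$ and $x_{\mathcal B}$. Let $O$ be the closed set of pairs of states in which no particle of either system is higher than a lighter particle of the other. Our pair belongs to
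$$\Omega=\big\{(x_{\mathcal A},x_{\mathcal B})\ \big|\ (\psi^tx_{\mathcal A},\psi^tx_{\mathcal B})\in O\text{ for all }t\big\}.$$

On a fixed energy surface, each of the two flows has countably many eigenfrequencies. These scale as the inverse square root of the energy. So for almost every pair of energies the two flows have no common nonzero eigenfrequency.

The invariant $L^2$ functions of a product flow are spanned by the products $f\otimes\bar g$ of eigenfunctions with equal frequencies. Hence $\Omega$ is invariant, modulo null sets, under each factor separately. Using rational times and the continuity of the heights, we obtain, almost everywhere on $\Omega$,
$$(\psi^sx_{\mathcal A},\psi^tx_{\mathcal B})\in O\qquad\text{for all }s,t.\tag{4.3}$$

Suppose that both systems contain light particles. Let $\alpha(x_{\mathcal A})>0$ and $\beta(x_{\mathcal B})>0$ be the heights of their first collisions between a heavy and a light particle after time zero. By (4.3), $\alpha\le\beta$ and $\beta\le\alpha$. Scaling $x_{\mathcal A}$ alone shows that $\{\alpha=\beta\}$ is a null set. This proves the first assertion.

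Next let $\mathcal B$ consist of one idle particle $i$. It reaches the height $h_i/m_1$, so (4.3) gives $h_i\le m_1\inf_tq_{k+1}$. The infimum depends only on $x_{\mathcal A}$, so equality occurs on a null set. Conversely, a heavy particle that satisfies the strict inequality can never reach a light one, and is idle. $\square$

*Finishing the proof of Theorem 2*

The component containing the light particles also contains a heavy one. Hence $\kappa\le k-1$ almost everywhere.

The idle particles stay at a positive distance from the light ones. So, up to permutations of coordinates, the derivative on the full $2n$-dimensional tangent space is a direct sum. Each idle particle gives a two-dimensional shear of linear growth, which has two zero exponents. By Lemma 4.1 and Fubini's theorem, the remaining system almost surely has exactly two zero exponents, those of its flow and energy directions. Restriction to $\mathbf M$ removes one zero exponent and leaves $1+2\kappa$.

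Assertion (a) follows from the symplectic symmetry of the exponents. On the set in (b) we have $\kappa=0$.

Finally, suppose that all the systems obtained by deleting between $1$ and $k-1$ heavy balls are ergodic. In each of them, a light ball almost surely comes arbitrarily close to the floor. Lemma 4.2 and Fubini's theorem then give $\kappa=0$ almost everywhere.

For $n=3$ and $k=2$, the only such system consists of two balls with the heavier one below. It is ergodic by Section 14 of [L-W(1995)]. Together with the case $k=1$, this proves (c). $\square$

## APPENDIX

### Limits of Regular Orbits

Let $(q^\nu,v^\nu)$ be regular orbits of energy $1$ whose masses converge to positive limits.

**Proposition A.1.** *Along a subsequence, $q^\nu$ converges locally uniformly to a motion $q$ whose velocity $v$ has one-sided limits everywhere. The times at which $v$ jumps have no finite accumulation point. Between consecutive jump times, each ball either falls freely at positive height or rests on the floor, and $v^\nu\to v$ locally uniformly.*

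**Proof.** By (2.2), the $v^\nu$ have uniformly bounded variation on bounded intervals. Helly's theorem gives a subsequence that converges pointwise to a function $v$ of locally bounded variation. We may assume that $q^\nu$ converges locally uniformly to a primitive $q$ of $v$.

Fix $s$, and group the balls according to the value of $(q_j(s),v_j(s+))$. On a short interval $(s,s+\epsilon)$, different groups are separated, and all groups except the one with value $(0,0)$ are above the floor. On compact subintervals the same is true for large $\nu$.

For a group above the floor, the mean velocity therefore decreases at unit rate, and the kinetic energy relative to the center of mass is constant. For the group $(0,0)$, the total energy is constant. These statements pass to the limit. Letting $t\searrow s$ shows that both limiting constants are zero. This gives the asserted motion, and locally uniform convergence, on $(s,s+\epsilon)$.

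The same argument applies to the left of $s$, so jump times do not accumulate. If $v(s-)=v(s+)$, then balls at the same height have equal velocities, and balls on the floor have velocity zero. In that case the argument applies on a full neighborhood of $s$. $\square$

Choose intervals $J_s^\nu$ shrinking to the jump times $s$ so slowly that $v^\nu-v\to0$ outside their interiors, uniformly on bounded sets. Below, $R_i$ refers to the limiting masses.

**Proposition A.2.** *Along a further subsequence, each $J_s^\nu$ contains finitely many distinguished collisions, called principal, whose types $i_1,\dots,i_p$ do not depend on $\nu$ for large $\nu$. They cut $J_s^\nu$ into intervals on which $v^\nu$ converges uniformly to vectors $w^0,\dots,w^p$, where*
$$w^0=v(s-),\qquad w^l=R_{i_l}w^{l-1}\ne w^{l-1},\qquad w^p=v(s+).$$

**Proof.** Suppose that $v^\nu\to w^l$ at some moment of $J_s^\nu$. The fixed hyperplane of a reflection does not depend on the masses. So a collision whose reflection fixes $w^l$ preserves the distance from $v^\nu$ to $w^l$ in the $\nu$-th mass metric. Gravity changes this distance by $o(1)$ on $J_s^\nu$.

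Thus $v^\nu\to w^l$ uniformly until the first collision whose reflection does not fix $w^l$. Along a subsequence, either there is no such collision in $J_s^\nu$, and we stop, or it has a fixed type $i_{l+1}$. In the second case we declare it principal and continue.

Suppose that the process never stops. By (2.2), $\sum_l\|w^l-w^{l-1}\|<\infty$ in the limiting mass metric, so $w^l$ converges to some $w$. Every reflection that is used infinitely often fixes $w$. Hence $\|w^l-w\|$ is eventually constant, and therefore zero. This contradicts $w^l\ne w^{l-1}$.

A diagonal argument treats all jump times at once. $\square$
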